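\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{cite}

\title{Lower Bounds for the Temperature of Self-Assembling Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Most work in the abstract Tile Assembly Model takes place at temperature 2, and every tile system can be simulated at that temperature if each tile may be replaced by a block of tiles. Higher temperatures are known to give new local behaviour, but to our knowledge it has been open whether they give new shapes. We prove that they do, at every level: for each $\tau\geq 3$ there is an infinite planar shape that strictly self-assembles at temperature $\theta$ if and only if $\theta\geq\tau$. The lower bound holds for all finite tile sets and seeds, including nondeterministic systems. For finite shapes, lowering the temperature from $\tau$ can increase the number of tile types by more than any computable function. In three dimensions, we give shapes that self-assemble from $O(m)$ tile types, but from no tile set at a temperature below $2^{m+1}$. This extends the exponential bound of Chen, Doty and Seki [Program size and temperature in self-assembly. Algorithmica, 2015] from the behaviour of a given system to the shape itself, at the cost of a third dimension.
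\end{abstract}

\section{Introduction}

In the \emph{abstract Tile Assembly Model}, square tiles with glues on their sides attach one at a time to a growing seed. A tile may attach if the glues that it shares with its neighbours have total strength at least a threshold, called the \emph{temperature}. Winfree \cite{Win98} introduced the model to describe the growth of crystals from DNA tiles. A shape \emph{strictly self-assembles} \cite{LLS09} if there is a tile system whose growth always ends by covering exactly that shape.

At temperature 2 a tile can be made to wait for two of its neighbours, and this is enough to simulate Turing machines \cite{Win98,RW00}. Doty et al.\ \cite{DLPSSW12} showed that a single tile set at temperature 2 simulates every tile system, of any temperature, when each simulated tile is represented by a block of tiles. One might therefore expect that a shape which self-assembles at all does so at temperature 2, perhaps with more tile types.

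Two things are known about higher temperatures. Chen, Doty and Seki \cite{CDS15}, while answering a question of Adleman et al.\ \cite{ACGHKMR02} on optimal tile sets for squares, found systems with $n$ tile types whose local behaviour cannot be reproduced below temperature $2^{n/4}$. This does not prevent an unrelated tile set from building the same shape. Seki and Okuno \cite{SO12} showed that arbitrarily high temperatures can be needed to assemble a finite shape with a small tile set. Every finite shape, however, self-assembles at temperature 1 if the tile set may be large. Neither result tells us whether the class of shapes that self-assemble grows beyond temperature 2.

We show that it grows at every step. For each $m\geq1$ we construct a planar shape $S_m$ that strictly self-assembles at the temperatures $\theta\geq m+2$ and at no others (Theorem~\ref{thm:plane}). A finite version gives a gap in tile complexity that exceeds every computable function (Corollary~\ref{cor:finite}). In three dimensions the required temperature can be exponential in the number of tile types (Theorem~\ref{thm:space}), and this is the largest possible order of growth.

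Infinite shapes have been used to separate several other variants of the model. Bryans et al.\ \cite{BCDKS13} separate nondeterministic from directed systems. Cannon et al.\ \cite{CDDEPSSW13} separate two-handed from seeded assembly, and also obtain a busy beaver gap for finite shapes. Hendricks et al.\ \cite{HPRS14} give a shape that assembles at temperature 2 but not at temperature 1, even if dominoes are allowed. Recently, Becker et al.\ \cite{BDPS26} found a hierarchy of shapes for degrees of synchronization. For the two-handed model, a temperature hierarchy is known with respect to simulation \cite{DPRSSW16}.

Section 2 defines the model and recalls a pumping argument. Section 3 describes $S_m$ and a tile system for it, and Section 4 proves the matching lower bound. Section 5 treats three dimensions. We close with a remark on upper bounds and an open question.

\section{Basic Notions}

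A \emph{cell} is a point of $\mathbb{Z}^2$, or of $\mathbb{Z}^3$ in Section 5. Two cells are \emph{neighbours} if they have distance 1. A \emph{shape} is a connected set of cells. The $x$-axis points east and the $y$-axis points north.

\begin{definition}[Tile system]
A \emph{glue} is a label with a nonnegative integer \emph{strength}. A \emph{tile type} has a glue on each of its four sides, or six in three dimensions. An \emph{assembly} assigns tile types to some of the cells. A \emph{tile system} $(T,\sigma,\theta)$ consists of a finite set $T$ of tile types, a finite \emph{seed} assembly $\sigma$ over $T$, and an integer \emph{temperature} $\theta\geq1$.
\end{definition}

Two neighbouring tiles form a \emph{bond} if their abutting glues are equal. A tile can \emph{attach} at an empty cell if the bonds it would form have total strength at least $\theta$. A glue or bond of strength at least $\theta$ is called \emph{strong}.

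\begin{definition}[Strict self-assembly]
An \emph{assembly sequence} is a finite or infinite sequence of attachments starting from $\sigma$, and its result is a \emph{producible} assembly. An assembly is \emph{terminal} if no tile can attach to it. The system \emph{strictly self-assembles} $S$ if every producible terminal assembly occupies exactly $S$. It is \emph{directed} if it has only one producible terminal assembly.
\end{definition}

Every finite assembly sequence can be continued to a terminal assembly. So if the system strictly self-assembles $S$, no assembly sequence ever places a tile outside $S$. This gives the following standard pumping argument (compare \cite{BCDKS13}, Section 3).

\begin{lemma}\label{lem:pump}
Let $(T,\sigma,\theta)$ strictly self-assemble $S$, and let $r\geq|T|$. Let $p_0,p_1,\ldots$ be consecutive cells of an axis-parallel line. Assume that $p_1,\ldots,p_r$ are not in the seed and have no neighbours in $S$ off the line. If some assembly sequence fills $p_r$ while $p_{r+1},\ldots,p_\ell$ are empty, where $\ell>r$, then $p_\ell\in S$.
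\end{lemma}
\begin{proof}
Stop the sequence when $p_r$ is filled. That tile attached by a strong bond to $p_{r-1}$. The tile on $p_{r-1}$ was placed while $p_r$ was empty, so it attached by a strong bond to $p_{r-2}$, and so on back to $p_0$. Two cells $p_a,p_b$ with $0\leq a<b\leq r$ carry the same type. Omit the tiles on $p_{b+1},\ldots,p_r$ from the sequence; no other tile used them to attach. Now repeat the types on $p_{a+1},\ldots,p_b$ periodically from $p_{b+1}$ on. This places a tile on $p_\ell$.
\qed\end{proof}

\begin{definition}[Successor]
Let $t$ be a tile type and $d$ a direction. If some type can attach on side $d$ of $t$ by a strong bond, we fix one such type and call it $s_d(t)$. Otherwise $s_d(t)$ is undefined.
\end{definition}

For $r\geq|T|$, the sequence $t,s_d(t),s_d^2(t),\ldots$ either has at most $r$ terms or is infinite. In the second case, $s_d^{k+r!}(t)=s_d^k(t)$ for all $k\geq r$.

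\section{Construction of $S_m$}

The shape $S_m$ is a row of gadgets $G(m,K)$, one for each positive multiple $K$ of 8. A gadget has a thick \emph{frame} that holds some long lines of width one (see Figure~\ref{fig:gadget}).

The \emph{block} $[X,Y]$ is the set of cells with $XK<x<(X+1)K$ and $YK<y<(Y+1)K$. The \emph{seam} between two adjacent blocks is the line of $K-1$ cells that separates them. A \emph{track} is a path of blocks together with the seams between consecutive blocks. We specify a track by its ends and turning points. The following tracks are to be translated $11i$ blocks to the east, where $i$ is the subscript:
\begin{align*}
A_i&:\ [0,0],[9,0],[9,2],[8,2],[8,1],[0,1],[0,2] && (0\leq i\leq m),\\
B_i&:\ [8,3],[7,3],[7,4],[12,4],[12,3],[10,3],[10,0] && (0\leq i<m),\\
B_m&:\ [8,3],[8,6],[6,6],\\
C_i&:\ [5,6],[5,3],[3,3],[3,4],[4,4],[4,6],[-5,6] && (0<i\leq m),\\
C_0&:\ [5,6],[5,5].
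\end{align*}
They will be built in the order
\begin{equation}\label{eq:order}
A_0,B_0,A_1,B_1,\ldots,A_m,B_m,C_m,C_{m-1},\ldots,C_0 .
\end{equation}
The first block of each $B_i$ is joined by a seam to the block $[8,2]$ of $A_i$. The first block of every other track, except $A_0$, is joined by a seam to the last block of the track before it. The frame consists of these tracks and seams, the \emph{entry seam} $\{(0,y)\mid 0<y<K\}$, and the extra cells listed in the first item below.

Put $h=3K-1$. The remaining cells of $G(m,K)$ are as follows.
\begin{itemize}
\item For $0\leq i\leq m$, measure $x$ from $11iK$. \emph{Floor} $i$ consists of the cells $(x,h-1)$ with $K\leq x\leq 8K$. We add the three cells $(K,h)$, $(8K,h)$ and $(8K,h+1)$ to the frame.
\item For $1\leq j\leq m$, measure $x$ from $11(j-1)K$; we do so whenever we discuss spine $j$. \emph{Spine} $j$ consists of the cells $(x,6K-1)$ with $6K\leq x\leq15K$.
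\item From each cell of spine $j$ with odd $x$, a line called a \emph{tooth} runs south. If $6K<x<7K$ or $13K<x<14K$, the tooth is \emph{long}. It then ends in row $h$, on floor $j-1$ or floor $j$, respectively. Every other tooth ends in row $5K$, on a block.
\item The \emph{junctions} of spine $j$ are the cells $(x,h)$ with $4\mid x$ and either $6K<x\leq7K$ or $13K<x<14K$.
\end{itemize}
The gadget lies in the columns $0\leq x<(11m+10)K$. We obtain $S_m$ by placing $G(m,8),G(m,16),G(m,24),\ldots$ in consecutive ranges of columns, without any vertical shift.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=5.5mm,y=5.5mm]
\begin{scope}[shift={(.5,.5)},line width=4.5mm,gray!45,line cap=rect]
\draw (0,0)--(9,0)--(9,2)--(8,2)--(8,1)--(0,1)--(0,2);
\draw (11,0)--(20,0)--(20,2)--(19,2)--(19,1)--(11,1)--(11,2);
\draw (8,2)--(8,3)--(7,3)--(7,4)--(12,4)--(12,3)--(10,3)--(10,0)--(11,0);
\draw (19,2)--(19,6)--(16,6)--(16,3)--(14,3)--(14,4)--(15,4)--(15,6)--(5,6)--(5,5);
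\end{scope}
\draw[thick] (.9,2.65)--(8.1,2.65) (11.9,2.65)--(19.1,2.65) (5.9,5.85)--(15.1,5.85);
\foreach \k in {0,...,35} \draw ({6.125+.25*\k},5.85)--({6.125+.25*\k},4.9);
\foreach \x in {6.125,6.375,6.625,6.875,13.125,13.375,13.625,13.875}
  \draw (\x,4.9)--(\x,2.65);
\foreach \x in {6.5,7,13.5} \fill (\x,2.78) circle (1.7pt);
\foreach \x/\y in {13/2.78,14/2.78,13.5/3.9} \draw[fill=white] (\x,\y) circle (1.6pt);
\node at (4,2.28) {\scriptsize floor 0};
\node at (16,2.28) {\scriptsize floor 1};
\end{tikzpicture}
\caption{A sketch of $G(1,K)$, with the frame in grey and the junctions in black. The white circles are cells outside the shape. Each has two of the three kinds of neighbour that the junction on floor 1 has.}
\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:upper}
For every $\theta\geq m+2$, the shape $S_m$ strictly self-assembles at temperature $\theta$ in a directed system with one seed tile and $O(m)$ tile types.
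\end{lemma}
\begin{proof}
Each block, seam, floor and spine of a gadget gets a constant number of tile types with their own labels, and all gadgets use the same types. Every type has input sides and output sides. Labels record their direction, so that an output can only match an input. A \emph{weak} glue has strength $\lceil\theta/2\rceil$; one weak bond is not enough for attachment, and two are.

\emph{Blocks and seams.} We use the diagonal construction of squares from \cite{RW00}. Suppose that a seam lies west of a block, and number the cells of the block by $1\leq x,y\leq n=K-1$. The seam offers a strong glue to $(1,1)$ and weak glues to the other cells of the first column. These glues mark the first and last rows. A tile with $x<y$ attaches by weak bonds to the west and south. If its southern neighbour is on the diagonal, it offers a strong glue to the next diagonal tile, on its east. A tile with $x>y$ attaches by weak bonds to the west and north.

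The row marks are passed east, and each diagonal tile passes its mark north and south as a column mark. Thus every tile knows which sides of the block it lies on, and we may choose the outward glues of each side and corner freely. Those not mentioned have strength 0. The corner $(n,1)$ depends on all other tiles of the block and of the seam, so it is placed last.

A strong glue on this last corner starts the next seam, along the east or south side. Each further tile of the seam attaches by weak bonds to its predecessor and to the block, until the next corner is reached. A seam can start the following block at either of its ends. By reflecting and rotating the design we can therefore follow any track, and each seam starts only when everything before it is complete.

The first entry seam is a fixed line of seven tiles, one of which is the seed. Every later entry seam grows north along the east side of block $[9,0]$ of the previous gadget's $A_m$, and is then extended by eight tiles with strong bonds. This increases $K$ by 8.

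\emph{Floors.} The last tile of $A_i$ is its corner $(K-1,h)$. Strong bonds lead from there through $(K,h)$ to the west end of floor $i$. One tile type, with the same strong glue on its west and east sides, extends the floor until it runs into block $[8,2]$, which is already complete. This type has a north glue $f_i$ of strength $m+1-i$. The tile on $(8K,h)$ attaches by $f_i$ together with a glue of strength $\theta-(m+1-i)$ on the corner of that block. Strong bonds lead from it through $(8K,h+1)$ to the first tile of the seam below $B_i$. Hence the tracks are built in the order~\eqref{eq:order}, and floor $i$ is complete before $B_i$ starts.

\emph{Spines and teeth.} Spine $j$ starts from the north-east corner of block $[5,5]$ of $C_{j-1}$. It grows east by strong bonds, counting $x$ modulo 4, and its teeth grow south by strong bonds. All floors, and all blocks that stop these lines, were completed earlier. So each line ends where it should.

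\emph{Junctions.} The tooth tiles of spine $j$ in columns $x\equiv3\pmod 4$ have an east glue $a_j$ of strength $\theta-(m+2-j)$. Those in columns $x\equiv1\pmod4$ have a west glue $b_j$ of strength 1. We add one type with inputs $a_j,f_{j-1}$ and one with inputs $a_j,b_j,f_j$, both without outputs. In each case the input strengths are positive and sum to exactly $\theta$, so all inputs are needed. The first type attaches exactly at the junctions of spine $j$ on floor $j-1$, and the second exactly at those on floor $j$.

Every cell of $S_m$ thus receives a uniquely determined tile, and no other cell receives one.
\qed\end{proof}

The lower bound rests on the fact that a long thin line cannot tell where it is. Any system for $S_m$ can be made to show the same glues at distant points of a floor, and on distant teeth of a spine. The junctions on floor $j-1$ then say that a tooth of spine $j$ and that floor are together strong enough to hold a tile. The junctions on floor $j$, and the gaps next to them, say that the same tooth and floor $j$ are not. So the floors must get strictly weaker from west to east.

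\section{The Shape $S_m$ Needs Temperature $m+2$}

Throughout this section, $(T,\sigma,\theta)$ strictly self-assembles a shape $S$. We fix $r\geq|T|$, put $Q=8\cdot r!$, and let $K\geq4Q$ be a multiple of $Q$. We assume that $S$ agrees with a copy of $G(m,K)$ in all columns occupied by that copy, and that the seed has no tile in these columns. All floors, spines and teeth below belong to this copy. We assume nothing about how the system builds the frame.

\begin{lemma}\label{lem:spinefirst}
In every assembly sequence, a spine cell is filled before the tooth cell directly below it.
\end{lemma}
\begin{proof}
Suppose not, and apply Lemma~\ref{lem:pump} northwards, with $p_r$ the top cell of the tooth. Then $p_{r+1}$ is the empty spine cell, and $p_{r+2}$ is not in $S$. This is a contradiction.
\qed\end{proof}

We now choose one assembly sequence. Whenever a tile $t$ is placed on an end cell of a floor or spine, we immediately place $s_d(t),s_d^2(t),\ldots$ along that line, where $d$ points to the other end. We stop when the successor is undefined, or when the next cell is occupied or is the other end cell. We call this a \emph{run}. Directly after a run on a spine, we place successors southwards from each of its tiles that lies above a long tooth, for as long as they are defined and the next cell is an empty cell of that tooth.

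These rules prescribe finitely many steps. We choose the other steps arbitrarily, but so that the result $\alpha$ is terminal. Then $\alpha$ occupies exactly $S$.

\begin{definition}[Core]
The \emph{core} of a floor or spine is the set of its cells at distance more than $r$ from both end cells.
\end{definition}

\begin{lemma}\label{lem:core}
The core of each floor and each spine is filled in a single run. On a given core, the tile type depends only on $x$ modulo $Q$.
\end{lemma}
\begin{proof}
Let $L$ be a floor or spine. We first show that the first tile in its core has no occupied neighbour outside $L$ when it attaches. For a spine, this follows from Lemma~\ref{lem:spinefirst}.

For a floor, let $Z$ consist of the core, the junctions on $L$, and the cells of the long teeth on $L$ that lie at least $r$ rows below their spine. Consider the first cell of $Z$ to be filled. It is not a junction, since all neighbours of a junction in $S$ belong to $Z$. If it is a tooth cell, it lies exactly $r$ rows below the spine, and the rest of the tooth and the floor cell beneath it are empty. Lemma~\ref{lem:pump} then puts the cell south of that floor cell in $S$, which is false. So the first cell of $Z$ is in the core, and its neighbours outside $L$ are empty.

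In both cases, the first core tile therefore attaches by a single strong bond to a cell of $L$ outside the core. Number the cells of $L$ as $q_0,q_1,\ldots$ from the corresponding end, so that this tile is on $q_{r+1}$. None of $q_1,\ldots,q_r$ has an occupied neighbour outside $L$ when it is filled: on a floor they have no such neighbours in $S$, and on a spine we use Lemma~\ref{lem:spinefirst}. Arguing backwards from $q_{r+1}$, the cells $q_0,\ldots,q_{r+1}$ were filled in this order, each after the first by a strong bond to its predecessor.

The run from $q_0$ can thus have been stopped before $q_{r+1}$ neither by an occupied cell nor by an undefined successor. Its sequence of successors has more than $r$ terms and is infinite. The core was empty, so the run fills all of it, and it does so with a period that divides $Q$.
\qed\end{proof}

Let $F_i$ be the type on the core of floor $i$ in the columns divisible by $Q$. For spine $j$, we will only look at the four columns
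$$x\in\{7K,\ 13K,\ 13K+Q,\ 14K\},$$
which we call its \emph{sites}. A long tooth in column $x-1$ is the \emph{left tooth} of the site $x$, and one in column $x+1$ is its \emph{right tooth}. The sites $7K$ and $14K$ have only a left tooth, $13K$ has only a right tooth, and $13K+Q$ has both. The sites $7K$ and $13K+Q$ have a junction, and the other two do not.

\begin{lemma}\label{lem:teeth}
For each $j$ there are types $U_j$ and $V_j$ with the following property in $\alpha$. At every site of spine $j$, the left tooth, if there is one, carries $U_j$ in rows $h$ and $h+Q$. The right tooth, if there is one, carries $V_j$ in these two rows.
\end{lemma}
\begin{proof}
First, no tile can attach by a strong bond to the north side of a core tile of a floor. Indeed, by Lemma~\ref{lem:core} every type on the core also occurs between columns $4K$ and $5K$ of that floor, where the cell to the north is not in $S$.

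For a site, let $W$ be the union of its teeth and its junction, if any. The neighbours of $W$ in $S\setminus W$ lie in the core of spine $j$ or in the core of a floor. The floor cannot hold the first tile of $W$ on its own. So $W$ is empty until the run that fills the core of the spine.

That run puts one type $t$ above all left teeth of sites, and one type $t'$ above all right teeth. We then fill these teeth with the southward successors of $t$ and $t'$. Suppose that the sequence of successors of $t$ were finite. The site $14K$ has no junction, so the first tile in the unfilled part of its left tooth would have to attach by one strong bond, either to the last successor or to the floor. Both are impossible, and $\alpha$ would not cover $S$. So the sequence is infinite. The same argument at the site $13K$ applies to $t'$.

All teeth at sites are therefore filled completely by these two sequences. Rows $h$ and $h+Q$ lie more than $r$ rows below the spine, so they receive the same type.
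\qed\end{proof}

Let $\varphi_i$ be the strength of the north glue of $F_i$, and let $\lambda_j$ be the strength of the east glue of $U_j$.

\begin{lemma}\label{lem:ineq}
For $1\leq j\leq m$ we have $\lambda_j\geq1$, $\varphi_j\geq1$ and
$$\lambda_j+\varphi_j<\theta\leq\lambda_j+\varphi_{j-1}.$$
\end{lemma}
\begin{proof}
The junction $(7K,h)$ has two neighbours in $S$, and they carry $U_j$ and $F_{j-1}$. A tile attached there, so $\lambda_j+\varphi_{j-1}\geq\theta$.

The junction $(13K+Q,h)$ has three neighbours in $S$, and they carry $U_j$, $V_j$ and $F_j$. Let $t$ be the type on this junction. Let $u,v,f$ be the strengths of its bonds with these three neighbours, where a mismatch counts as 0. Then $u+v+f\geq\theta$.

The cells $(14K,h)$, $(13K,h)$ and $(13K+Q,h+Q)$ are not in $S$, so $t$ cannot attach to $\alpha$ at any of them. By Lemmas~\ref{lem:core} and~\ref{lem:teeth}, this gives, respectively,
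$$u+f<\theta,\qquad v+f<\theta,\qquad u+v<\theta .$$
It follows that $u$, $v$ and $f$ are all positive. None of them comes from a mismatch, so $u=\lambda_j$ and $f=\varphi_j$.
\qed\end{proof}

\begin{lemma}\label{lem:bound}
Under the assumptions of this section, $\theta\geq m+2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ineq}, $\varphi_1>\varphi_2>\cdots>\varphi_m\geq1$. Hence $\varphi_1\geq m$, and $\theta>\lambda_1+\varphi_1\geq m+1$.
\qed\end{proof}

\begin{theorem}\label{thm:plane}
The shape $S_m$ strictly self-assembles at temperature $\theta$ if and only if $\theta\geq m+2$. In particular, for every $\tau\geq3$, some planar shape strictly self-assembles at temperature $\tau$ and at no lower temperature.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:upper}. For the other, take any system for $S_m$ and put $r=|T|$. The seed is finite, so it misses the columns of $G(m,K)$ for all large multiples $K$ of $Q$. Lemma~\ref{lem:bound} applies to such a gadget.
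\qed\end{proof}

For a finite shape $X$, let $\mathrm{C}_\theta(X)$ be the least number of tile types in a system with one seed tile that strictly self-assembles $X$ at temperature $\theta$.

\begin{corollary}\label{cor:finite}
For every $\tau\geq3$ and every computable function $g$, there is a finite planar shape $X$ with $\mathrm{C}_\theta(X)>g(\mathrm{C}_\tau(X))$ for all $\theta<\tau$.
\end{corollary}
\begin{proof}
We may assume that $g$ is nondecreasing. Put $m=\tau-2$. For each $N$ there is a Turing machine with $O(N)$ states that, on a blank one-way tape, halts after visiting exactly $32\cdot r!-1$ cells, for some $r\geq g(N^2)$. It computes $g(N^2)$, chooses $r$ larger than both this number and the space used so far, and marks off the required number of cells.

The usual temperature 2 simulation \cite{RW00}, with one tape configuration per column, uses $O(N)$ tile types and ends in a column of that length. We run it at temperature $\tau$, with weak and strong glues in place of strengths 1 and 2. Its last column serves as the entry seam of a copy of $G(m,K)$ with $K=32\cdot r!$, which we follow by a second copy with the same $K$. Let $X$ be the resulting shape. Then $\mathrm{C}_\tau(X)=O(N+m)$, which is at most $N^2$ for large $N$.

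A single seed tile misses the columns of at least one of the two copies. By Lemma~\ref{lem:bound}, every system for $X$ with one seed tile and at most $r$ types has temperature at least $\tau$. So $\mathrm{C}_\theta(X)>r\geq g(N^2)$ for $\theta<\tau$.
\qed\end{proof}

\section{Three-Dimensional Shapes Can Need Exponential Temperature}

In three dimensions we can put three teeth around a junction and remove any of them. This lets us compare a floor with the sum of two teeth, and each spine then doubles the bound instead of adding one to it.

The shape $S'_m$ is again a row of gadgets, for $K=8,16,\ldots$ Put $M=8m+11$. The frame of a gadget contains the entry seam and the track $[0,0],[M,0],[M,2],[0,2]$, in the plane $z=0$. The next entry seam lies along the east side of $[M,0]$. We call the seams in column $XK$ of block rows 0 and 2 the \emph{lower} and \emph{upper seam} $X$.

Let $\pi$ be a path in the $(x,z)$-plane that starts at $(0,1)$; we give it by its ends and turning points. The \emph{peg} of form $\pi$ at one end of seam $X$ consists of the cells $(XK+x,y,z)$, where $(x,z)\in\pi$ and $y$ is one of the last two rows of the seam at that end. The gadget has the following further parts.
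\begin{itemize}
\item The lower seams $8i+3$, for $0\leq i\leq m+1$, have a peg of form $(0,1),(4,1),(4,6)$ at the south end. For $0\leq i\leq m$, \emph{floor} $i$ consists of the cells $(x,1,6)$ with $(8i+3)K+4\leq x\leq(8i+11)K+4$. It has a \emph{tip} $(x,1,5)$ whenever $8\mid x$.
\item The upper seams $8j$, for $1\leq j\leq m+1$, have a peg of form $(0,1),(4,1),(4,4)$ at the north end. For $1\leq j\leq m$, \emph{spine} $j$ consists of the cells $(x,3K-1,4)$ with $8jK+4\leq x\leq(8j+8)K+4$.
\item For each multiple $x$ of 8 in this range, spine $j$ has three teeth running south. The \emph{left} and \emph{right} teeth start at $(x-1,3K-2,4)$ and $(x+1,3K-2,4)$, and the \emph{middle} tooth starts at $(x,3K-1,3)$. A tooth is infinite, unless it meets a peg of the next item, in which case it ends there.
\item The upper seams $8j+k$, for $1\leq j\leq m$, have the following pegs at the south end.
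\begin{center}
\begin{tabular}{c@{\quad}l@{\quad}l}
$k$ & form of the peg & infinite teeth at $x=(8j+k)K$\\ \hline
1 & $(0,1),(0,3),(1,3),(1,4)$ & left\\
2 & $(0,1),(0,3),(-1,3),(-1,4)$ & right\\
4 & no peg & left, middle, right\\
5 & $(0,1),(2,1),(2,4),(1,4)$ & left, middle\\
6 & $(0,1),(-2,1),(-2,4),(-1,4)$ & middle, right\\
7 & $(0,1),(0,3)$ & left, right
\end{tabular}
\end{center}
\item Let $x$ be a multiple of 8 in the range of spine $j$. The cell $(x,1,4)$ is a \emph{junction} if it touches a tip of floor $j-1$ and a left or right tooth. It is also a junction if it touches a tip of floor $j$ and all three teeth.
\end{itemize}
We call the six columns in the table the \emph{sites} $k$ of spine $j$. Note that an infinite tooth has no neighbours in the rest of the shape except its spine cell and possibly one junction.

\begin{theorem}\label{thm:space}
The shape $S'_m\subseteq\mathbb{Z}^2\times\{0,\ldots,6\}$ strictly self-assembles at temperature $\theta$ if and only if $\theta\geq2^{m+1}$. In that case one seed tile and $O(m)$ tile types suffice.
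\end{theorem}
\begin{proof}
Let $\theta\geq2^{m+1}$, and build the track as in Lemma~\ref{lem:upper}. We start each seam that has a peg at the end with the peg. Between its first and second tiles we insert a fixed path of strong bonds, which runs through the peg in one row and back in the other. Each floor grows west from the peg at its east end, and each spine grows east from the peg at its west end. The pegs that stop these lines and their teeth come earlier on the track and are already complete.

Give the tips of floor $i$ a glue of strength $\theta-(2^{i+1}-1)$. Give the left and right teeth of spine $j$ glues of strength $2^j-1$, and its middle teeth a glue of strength 1. All these glues face the line on which a junction may lie. For each $j$ we add three types. Their inputs are a left tooth and a tip of floor $j-1$; a right tooth and a tip of floor $j-1$; and all three teeth and a tip of floor $j$. In each case the strengths are positive and sum to exactly $\theta$. So these types fill the junctions and nothing else.

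For the lower bound, let $(T,\sigma,\theta)$ strictly self-assemble $S'_m$. Choose $r$, $Q$ and a gadget as in Section 4, with $K>r^3$.

\emph{Step 1: a spine cell is filled before the tooth cell next to it.} For left and right teeth this is the proof of Lemma~\ref{lem:spinefirst}. If the top cell of a middle tooth is filled before its spine cell, then the second cell of the tooth was filled before the top cell. This again contradicts Lemma~\ref{lem:pump}, since the cell north of the top cell is not in the shape.

\emph{Step 2: a floor cell is filled before its tip.} Otherwise a junction is filled before its tip, by a tile $t$ that binds only to teeth. Stop the sequence just before $t$ is placed. Each tooth that has reached row 1 at this junction grew there from row $K$ by strong bonds, and no tile outside these teeth depends on their cells in rows $y\leq K$. As $K>r^3$, two of the rows $1,\ldots,K$ carry the same tuple of types on these teeth. Regrow the teeth with the stretch between the two rows left out. The tuple from row 1 now appears in one of the rows $2,\ldots,K$. Then $t$ can attach there, outside the shape, which is a contradiction.

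\emph{Step 3: a periodic terminal assembly.} We choose the assembly sequence with runs as in Section 4. After a run on a floor, we place successors on its tips. After a run on a spine, we place successors along its infinite teeth, at most down to row 1. Let $\alpha$ be the terminal assembly obtained. By Steps 1 and 2, the argument for spines in Lemma~\ref{lem:core} applies to both floors and spines. So every core is filled in one run, with a period dividing $Q$.

The tip of floor $i$ in column $(8i+5)K$ has no junction. It must therefore attach by a strong bond to the floor, and it cannot hold a further tile by a strong bond. All tips on the core of floor $i$ in columns divisible by $Q$ receive the same type as this one. Hence the junction and the infinite teeth at a site stay empty until the core of the spine is filled.

The sites $k=5$ and $k=6$ have no junction, so their infinite teeth can only grow from the spine. The successor sequences for left, middle and right teeth are therefore all infinite. As in Lemma~\ref{lem:teeth}, each of the three kinds of tooth carries one fixed type in rows 1 and $1+Q$, at every site of spine $j$ where it is infinite.

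\emph{Step 4: the inequalities.} Let $\varphi_i$ be the strength of the glue that the above tips of floor $i$ show towards a junction. Let $\lambda_j$ and $\rho_j$ be the corresponding strengths for the left and right teeth at the sites of spine $j$, in row 1. Put $\gamma_i=\theta-\varphi_i$. The junctions at the sites $k=1$ and $k=2$ have only two neighbours each, so
$$\lambda_j\geq\gamma_{j-1}\qquad\text{and}\qquad\rho_j\geq\gamma_{j-1}.$$

The tile on the junction at the site $k=4$ has four neighbours, and its bonds with them have total strength at least $\theta$. It cannot attach at the sites $k=5,6,7$, each of which lacks one of the teeth. Nor can it attach in row $1+Q$ of its own site, which lacks the tip. So any three of the four bonds have total strength less than $\theta$, and all four are positive. It follows that $\lambda_j,\rho_j,\varphi_j\geq1$ and $\lambda_j+\rho_j+\varphi_j<\theta$. Therefore
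$$\gamma_j\geq\lambda_j+\rho_j+1\geq2\gamma_{j-1}+1 .$$
The first of these inequalities gives $\gamma_1\geq3$. By induction $\gamma_m\geq2^{m+1}-1$, and so $\theta=\gamma_m+\varphi_m\geq2^{m+1}$.
\qed\end{proof}

\section{Conclusion}

No fixed temperature suffices for all shapes that strictly self-assemble. In the plane, every temperature from 3 upwards builds a shape that no lower temperature can build, although temperature 2 can simulate them all with blocks of tiles.

The exponential growth in Theorem~\ref{thm:space} is optimal up to the constant in the exponent. A system with $n$ tile types has at most $6n$ glues. Its behaviour is determined by which sets of sides of each type have total strength at least $\theta$, and which have at most $\theta-1$. Regard these conditions, together with nonnegativity and $\theta\geq1$, as linear inequalities in the strengths and the temperature. Each has at most eight nonzero entries, all equal to $\pm1$. Take a vertex of the resulting polyhedron and clear denominators. By Cramer's rule and Hadamard's inequality, this gives an equivalent system at temperature $2^{O(n)}$.

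Our planar shapes only force a temperature that is linear in the number of tile types. The doubling in Section 5 needs a site where the middle tooth is stopped and the two outer teeth are not, and our pegs reach the middle tooth through the third dimension. We do not know whether a planar shape that self-assembles from $n$ tile types can require temperature $2^{\Omega(n)}$ from every tile set.

\end{document}
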